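\documentclass{iopart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Optimal determination of the second peak of supernova signals]{Optimal determination of the second peak of supernova gravitational waves with a guaranteed error probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rotating core-collapse supernova in our Galaxy would be a strong source for the network of gravitational wave detectors. The sign and height of the second largest peak of its bounce signal depend on the angular momentum distribution of the core. The detectability of this sign has been estimated by Monte Carlo simulation for three waveforms, in white noise and with known peak positions. We construct a coherent network analysis that needs neither a template, nor the peak positions, nor the orientation of the source, and that applies to any network in coloured Gaussian noise. We prove that it reports a wrong sign with probability at most a chosen $\alpha$, for every waveform and at every signal-to-noise ratio $\rho$. For generic waveforms its efficiency is within $O(\ln\rho/\rho)$ of the highest possible for any method with this guarantee. The same holds for tests of the ratios of peak heights. For a signal that starts within the analysed window, we also obtain a sharp bound on the loss caused by seismic noise, which involves only the integral of the logarithm of the spectrum.
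\end{abstract}

\pacs{04.80.Nn, 07.05.Kf, 95.55.Ym, 97.60.Bw}

\section{Introduction}

A few massive stars collapse in our Galaxy each century \cite{tammann}. Neutrinos from the next such event will fix the time of core bounce, and its light should fix the position on the sky. The rotation of the core is most directly probed by gravitational waves (GWs). A rotating core is oblate, and its bounce emits a linearly polarized burst consisting of one large peak and several smaller ones \cite{kotake,dimmelmeier}.

Kotake et al.\ (2003) \cite{kotake} found that the second largest peak is negative in models with strong, cylindrical differential rotation, and positive in their other models. Hayama et al.\ (2008) \cite{hayama} asked whether this sign can be measured. They used the {\tt RIDGE} pipeline, which is based on Tikhonov regularization \cite{rakhmanov}. For the models MCS and RCS they obtained an efficiency of at least 90\% at an average signal-to-noise ratio (SNR) per detector of 6 or more. The study assumed white noise and an optimally oriented source, and it used the true peak positions. It did not estimate how often a positive second peak would be reported as negative. For the third model, SCS, the efficiency fell as the SNR grew. The effect of seismic noise was left open.

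Later work has mostly relied on waveform catalogues. Abdikamalov et al.\ (2014) \cite{abdikamalov} found in general relativistic simulations that differential rotation is necessary but not sufficient for a negative second peak, and that the height of this peak also carries information. They inferred the degree of differential rotation of fast rotators with a template bank, but the accuracy dropped when the injected model had different microphysics. Principal components \cite{rover}, phenomenological templates \cite{pastor,villegas,avila} and neural networks \cite{akhmetali} have been used to estimate the rotation rate. Villegas et al.\ \cite{villegas} derived variance bounds within their template family, and Pastor-Marcos et al.\ \cite{pastor} reported that their inference is unreliable outside the catalogue used to build the template. Unmodelled reconstructions are also available \cite{summerscales,klimenko,cornish}. To our knowledge, none of these methods has been shown to control the probability of a wrong statement about the peaks for all waveforms, or to be optimal for such a statement.

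In this paper we give a method with both properties. Its error probability is at most $\alpha$ at every SNR (theorem~\ref{th:error}). We bound its efficiency at finite SNR (theorem~\ref{th:finite}). We then show that for generic waveforms it reaches the limit for all methods as the SNR grows, although the waveform, the peak positions and the orientation are unknown (theorem~\ref{th:opt}). Finally, we find the worst possible effect of low-frequency noise (theorem~\ref{th:seismic}). All results are analytic.

The construction borrows several ideas from statistics. These are intersection-union tests \cite{berger}, testing over a confidence set for a nuisance parameter \cite{bergerboos}, and the use of an efficient score in such a test \cite{chaudhuri}. We condition the score in the manner of Kleibergen and Moreira \cite{kleibergen,moreira}, and we count only plausible candidates in the trials factor, as in \cite{romano,zrnic}. Every property that we need of the resulting method is proved below.

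\section{Second peak of the bounce signal from a rotating core}

Let $h=(h_1,\dots,h_n)$ be the strain sampled in a window around the bounce. For any such vector we add the entry $h_0=0$. The depth of the deepest negative peak and the height of the highest positive peak are
\[
D(h)=\max_{0\le t\le n}(-h_t),\qquad P(h)=\max_{0\le t\le n}h_t .
\]
Turning the projected rotation axis by $90^\circ$ reverses the sign of the strain, so for an unknown orientation only relative signs can be observed. We follow \cite{kotake} and take the largest peak to be negative, so that $D(h)\ge P(h)$.

A second negative peak has to be separated from the first by a rise of the strain. Fix $\kappa\in[0,1]$. For a vector $g$ and a real margin $\delta$, let $\cJ^N_\delta(g)$ contain $0$ and all $t\ge1$ for which there are a sample $k\ge1$ and a sample $j$ strictly between $t$ and $k$ with
\begin{equation}
g_t-g_k\ge\delta,\qquad g_j-\kappa g_t>\delta .
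\label{eq:secondary}
\end{equation}
The depth of the second negative peak is
\[
N(h)=\max\{-h_t:\ t\in\cJ^N_0(h)\}.
\]
For $\kappa=1$ every negative local minimum counts as a peak. For $\kappa=0$ two negative peaks are distinct only if the strain is positive somewhere between them. Our results hold for every choice of $\kappa$. The second largest peak is negative if $N>P$ and positive if $P>N$.

The ratios $P/D$ and $N/D$ give the heights of the peaks in a form that is independent of distance and inclination. We therefore treat the general statement
\begin{equation}
U(h)>q\,V(h),
\label{eq:claim}
\end{equation}
where $U$ and $V$ are two of $D,N,P$, and $q>0$. Put $\cJ^D_\delta=\cJ^P_\delta=\{0,\dots,n\}$, $D_t(g)=N_t(g)=-g_t$ and $P_t(g)=g_t$. Then $U(h)$ is the maximum of $U_t(h)$ over $\cJ^U_0(h)$ in all three cases. The sets $\cJ^U_\delta$ shrink as $\delta$ grows, and (\ref{eq:secondary}) shows that
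\begin{equation}
\max_t|g_t-g'_t|\le e/2\quad\Longrightarrow\quad
\cJ^U_{\delta+e}(g)\subset\cJ^U_\delta(g').
\label{eq:nest}
\end{equation}
We call $\Delta=U(h)-qV(h)$ the gap.

The optimality theorem concerns waveforms in which each of the two peaks has a well defined position. Let $\epsilon>0$ and $a=\epsilon D(h)$. We call $h\ne0$ {\it $\epsilon$-regular} if the following conditions hold.
\begin{enumerate}
\item $D(h)-P(h)\ge a$.
\item Some $t^*\in\cJ^U_a(h)$ has $U_{t^*}(h)\ge U_t(h)+a$ for all other $t\in\cJ^U_{-a}(h)$.
\item Some $s^*\in\cJ^V_a(h)$ has $V_{s^*}(h)\ge V_s(h)+a$ for all other $s\in\cJ^V_{-a}(h)$.
\end{enumerate}
These conditions do not involve the amplitude, and they allow the gap to be arbitrarily small. They hold for some $\epsilon$ whenever $D>P$, the numbers $h_0,\dots,h_n$ are distinct, and $h_j\ne\kappa h_t$ for all distinct $j,t\ge1$. Only waveforms on finitely many hyperplanes of $\mathbb{R}^n$ are thus excluded.

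\section{Coherent network analysis with error control}

We assume that the sky position is known, and that the detectors have independent Gaussian noise with known, nonsingular covariances. After the streams are aligned in time and whitened, the data are
\begin{equation}
x=A(\phi)h+w,\qquad A(\phi)=A_+\cos\phi+A_\times\sin\phi .
\label{eq:model}
\end{equation}
Here $w$ is a standard normal vector and $\phi$ is twice the polarization angle. The matrices $A_{+,\times}$ are stacks of blocks $F_i^{+,\times}W_i$, where $F_i^{+,\times}$ are the antenna patterns and $W_i$ is the whitening matrix of detector $i$. Distance and inclination are absorbed in $h$. The network SNR is $\rho=|A(\phi)h|$.

The waveform is allowed to be any element with $D\ge P$ of a linear space $\cH\subset\mathbb{R}^n$. The choice $\cH=\mathbb{R}^n$ uses no model. One may also take a space of band-limited signals, or the span of principal components as in \cite{rover}. All matrices below are restricted to $\cH$. There are two cases.

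In case I the polarization angle is known, or the vectors $F^+$ and $F^\times$ are proportional. After shifting $\phi$ and rescaling $h$ we have $A(\phi)=A_+\cos\phi$ with $A_+$ injective and $\phi\in\{0,\pi\}$. The polarity is still treated as unknown.

In case II the vectors $F^+$ and $F^\times$ are linearly independent and $\phi\in[0,2\pi)$ is unknown. Then $A_+g+A_\times g'=0$ implies $g=g'=0$.

We project $x$ on the span of all possible signals, which loses no information. Its dimension $m$ is $\dim\cH$ in case I and $2\dim\cH$ in case II.

For a trial angle $\phi$ write $A=A(\phi)$ and $A'=\rmd A/\rmd\phi$, and define
\begin{eqnarray*}
\Sigma=(A^TA)^{-1},\qquad y=\Sigma A^Tx,\qquad r=x-Ay,\\
B=\Sigma A^TA',\qquad G=A'-AB .
\end{eqnarray*}
The vector $y$ is the maximum likelihood waveform and $r$ is a null stream \cite{gursel}. We have $A^TG=0$, and $G$ is injective in case II. In case I, $r$, $B$ and $G$ vanish.

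A comparison of two samples is a linear form $c\cdot h$ with $c\in\cH$. Its estimate $c\cdot y$ is biased when the trial angle is wrong, and we use the null stream to cancel this bias. For $c\ne0$ define
\begin{equation}
\sigma^2=c\cdot\Sigma c,\quad
v=y-\frac{c\cdot y}{\sigma^2}\,\Sigma c,\quad
b(v)=\frac{c\cdot Bv}{|Gv|},\quad
K=\frac{Gv\cdot r}{|Gv|},
\label{eq:parts}
\end{equation}
with $b=K=0$ if $Gv=0$. The detection statistic is
\begin{equation}
T(c)=\frac{c\cdot y-b(v)K}{\sqrt{\sigma^2+b(v)^2}} .
\label{eq:T}
\end{equation}
Let $\bar\sigma(c)$ be the supremum of the denominator over all $v\in\cH$ with $c\cdot v=0$. It is finite and does not depend on the data. For $c=0$ we set $T=\bar\sigma=0$. Note that $T(-c)=-T(c)$, and that a positive rescaling of $c$ leaves $T$ unchanged.

The correction in (\ref{eq:T}) is evaluated at $v$, and not at $y$, because this gives an exact distribution.

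\begin{lemma}\label{lem}
Let $c\ne0$. At the true angle, for every waveform,
\[
T(c)=\frac{c\cdot h}{\sqrt{\sigma^2+b(v)^2}}+Z(c),
\]
where $Z(c)$ is a standard normal variable.
\end{lemma}

\begin{proof}
At the true angle $y=h+\Sigma A^Tw$ and $r=\Pi w$, where $\Pi=1-A\Sigma A^T$ is an orthogonal projection. The variables $c\cdot y$, $v$ and $r$ are jointly Gaussian and mutually uncorrelated, so they are independent. Condition on $v$. Then $b(v)$ is a constant, and $c\cdot(y-h)$ is normal with mean zero and variance $\sigma^2$. If $Gv\ne0$, then $K$ is an independent standard normal variable because $\Pi Gv=Gv$. If $Gv=0$, then $b=0$. In both cases $Z=[c\cdot(y-h)-bK]/\sqrt{\sigma^2+b^2}$ is standard normal given $v$.
\end{proof}

Let $\Phi$ be the standard normal distribution function and $z(p)=\Phi^{-1}(1-p)$. Choose an error probability $\alpha<1/2$ and a number $\gamma\in(0,\alpha)$, and set
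\begin{equation}
u=z\Big(\frac{\gamma}{8n+8}\Big),\qquad
R=\sqrt m+\sqrt{2\ln(2/\gamma)},\qquad
\alpha'=\alpha-\gamma .
\label{eq:tuning}
\end{equation}
The Gaussian concentration inequality gives $\Pr(|w|>R)\le\gamma/2$. Define $c_{ts}\in\cH$ by $c_{ts}\cdot g=U_t(g)-qV_s(g)$ for $g\in\cH$. The analysis has three steps.

\begin{enumerate}
\item For each $\phi$, let $\delta=2u\max_k\sigma_k$, where $\sigma_k^2$ is the variance of $y_k$. Call $\phi$ {\it admissible} if $|r|\le R$ and $D(y)\ge P(y)-\delta$.
\item For each admissible $\phi$ and each $s\in\cJ^V_{-\delta}(y)$, let $M_s$ be the number of $t\in\cJ^U_{-\delta}(y)$ with $c_{ts}\cdot y\ge-2u\bar\sigma(c_{ts})$. Take $M_s=1$ if there is no such $t$.
\item Call (\ref{eq:claim}) {\it certified} if an admissible angle exists and
\begin{equation}
\max_{t\in\cJ^U_\delta(y)}T(c_{ts})>z(\alpha'/M_s)
\label{eq:rule}
\end{equation}
for every admissible $\phi$ and every $s\in\cJ^V_{-\delta}(y)$.
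\end{enumerate}

We {\it report} (\ref{eq:claim}) if it is certified and the opposite inequality $V>U/q$ is not. For the second peak the possible outputs are therefore negative, positive and undecided. The efficiency $\cE$ is the probability of reporting (\ref{eq:claim}) when it is true.

In the efficiency proofs a single sample $t^*\in\cJ^U_\delta(y)$ will satisfy (\ref{eq:rule}) for all $s$. The opposite inequality then cannot be certified, since that would require $-T(c_{t^*s})>0$ for some $s\in\cJ^V_\delta(y)$.

The best value of $\gamma$ decreases with the SNR, which is unknown. The {\it self-tuned} analysis chooses it from the data. Let $\gamma(\rho)=\alpha/(10+\rho)$, and let $u(\rho)$, $R(\rho)$ and $\alpha'(\rho)$ be given by (\ref{eq:tuning}). All three increase with $\rho$. Let $\rho_-$ and $\rho_+$ be the least and greatest $\rho'\ge0$ with $\big||x|-\rho'\big|\le R(\rho')$. The self-tuned analysis uses $u(\rho_+)$, $R(\rho_+)$ and $\alpha'(\rho_-)$.

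\section{Detection efficiency and results}

An efficiency is meaningful only together with an error probability, since a method that always answers ``negative'' is fully efficient on MCS, RCS and SCS. We say that a method has {\it level} $\alpha$ if it reports (\ref{eq:claim}) with probability at most $\alpha$ for every allowed $(\phi,h)$ for which (\ref{eq:claim}) is false. For a signal that satisfies (\ref{eq:claim}), define
\[
d=\inf|A(\phi')h'-A(\phi)h|,
\]
where the infimum is over the allowed $(\phi',h')$ with $U(h')\le qV(h')$.

\begin{theorem}\label{th:error}
The analysis of section 3 has level $\alpha$, both with fixed $\gamma$ and when self-tuned. Every method of level $\alpha$ has efficiency at most $\Phi(d-z(\alpha))$.
\end{theorem}

\begin{proof}
Suppose that $U(h)\le qV(h)$, and evaluate everything at the true angle. Fix $s\in\cJ^V_0(h)$ with $V_s(h)=V(h)$, and write $c_t=c_{ts}$. Then $c_t\cdot h\le0$ for all $t\in\cJ^U_0(h)$.

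Consider first a fixed $\gamma$. Let $E$ be the event that $|w|\le R$, that $|y_k-h_k|\le u\sigma_k$ for all $k$, and that
\[
c_t\cdot(y-h)\ge-u\bar\sigma(c_t),\qquad Z(c_t)\le u
\]
for all $t$ with $c_t\ne0$. Apart from the condition on $|w|$, these are at most $4n+2$ one-sided conditions. Each fails with probability at most $\gamma/(8n+8)$, so $\Pr(E)\ge1-\gamma$. Define the nonrandom set
\[
Q=\{t\in\cJ^U_0(h):\ c_t\ne0,\ c_t\cdot h\ge-u\bar\sigma(c_t)\}.
\]

On $E$ we have $|r|\le|w|\le R$ and $\max_k|y_k-h_k|\le\delta/2$. Since $D(h)\ge P(h)$, the true angle is admissible. By (\ref{eq:nest}), $s\in\cJ^V_{-\delta}(y)$ and
\[
\cJ^U_\delta(y)\subset\cJ^U_0(h)\subset\cJ^U_{-\delta}(y).
\]
Every $t\in Q$ has $c_t\cdot y\ge-2u\bar\sigma(c_t)$, so $M_s\ge|Q|$.

Suppose that (\ref{eq:claim}) is certified on $E$. Then some $t\in\cJ^U_0(h)$ has $T(c_t)>z(\alpha'/M_s)>0$. Lemma~\ref{lem} and $Z(c_t)\le u$ give $c_t\cdot h>-u\bar\sigma(c_t)$, so $t\in Q$. Since $c_t\cdot h\le0$, they also give
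\[
Z(c_t)\ge T(c_t)>z(\alpha'/|Q|).
\]
The probability that some $t\in Q$ has $Z(c_t)>z(\alpha'/|Q|)$ is at most $\alpha'$. The total error probability is therefore at most $\alpha'+\gamma=\alpha$.

For the self-tuned analysis, define $E$ and $Q$ with $\gamma(\rho)$, where $\rho$ is the true SNR. On $E$ we have $\big||x|-\rho\big|\le R(\rho)$, so $\rho_-\le\rho\le\rho_+$. The values of $u$ and $R$ in use are then at least $u(\rho)$ and $R(\rho)$, and the value of $\alpha'$ is at most $\alpha'(\rho)$. Every inclusion and inequality above remains valid.

For the last assertion we use the Neyman--Pearson lemma \cite{lehmann}. For normal data with unit covariance, it states that a test which rejects with probability at most $\alpha$ at the mean $\mu'$ rejects with probability at most $\Phi(|\mu-\mu'|-z(\alpha))$ at the mean $\mu$. Taking the infimum over $\mu'=A(\phi')h'$ completes the proof.
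\end{proof}

The upper bound applies to regularized, Bayesian and machine-learning methods alike, provided that they have level $\alpha$ on $\cH$. The theorem also gives confidence sets for the peak ratios. If $U(h),V(h)>0$, the set of $q$ for which neither inequality is reported contains $U(h)/V(h)$ with probability at least $1-2\alpha$.

We next give an explicit bound at finite SNR for case I, which includes a source of known orientation.

\begin{theorem}\label{th:finite}
Consider case I with fixed $\gamma$. Suppose that $D(h)-P(h)>2\delta$, and that $U(h)$ is attained at $t^*\in\cJ^U_{2\delta}(h)$. Suppose also that $c_{t^*s}\cdot h>0$ for all $s\in\cJ^V_{-2\delta}(h)$. Let $\bar M_s\le n+1$ be the number of $t\in\cJ^U_{-2\delta}(h)$ with $c_{ts}\cdot h\ge-3(1+q)\delta/2$. Then
\begin{equation}
\cE\ge1-\gamma-\sum_{s\in\cJ^V_{-2\delta}(h)}
\Phi\Big(z(\alpha'/\bar M_s)-\frac{c_{t^*s}\cdot h}{\sigma(c_{t^*s})}\Big).
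\label{eq:finite}
\end{equation}
\end{theorem}

\begin{proof}
With probability at least $1-\gamma$, the estimate at the true angle satisfies $\max_k|y_k-h_k|\le\delta/2$. Then $D(y)-P(y)>\delta$. The true angle is admissible, and the other angle, which replaces $y$ by $-y$, is not.

By (\ref{eq:nest}), $t^*\in\cJ^U_\delta(y)$, and $\cJ_{-\delta}(y)\subset\cJ_{-2\delta}(h)$ for both $U$ and $V$. We also have $2u\bar\sigma(c_{ts})\le(1+q)\delta$ and $|c_{ts}\cdot(y-h)|\le(1+q)\delta/2$, so $M_s\le\bar M_s$. Hence (\ref{eq:claim}) is reported unless $T(c_{t^*s})\le z(\alpha'/\bar M_s)$ for some $s\in\cJ^V_{-2\delta}(h)$. In case I, $T(c)=c\cdot y/\sigma$ is normal with mean $c\cdot h/\sigma$ and unit variance. The union bound gives (\ref{eq:finite}).
\end{proof}

For $n=20$, $\alpha=0.05$ and $\gamma=0.005$, the threshold in (\ref{eq:finite}) is $1.70$ when $\bar M_s=1$ and never exceeds $2.86$.

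Our main result is that the upper bound of theorem~\ref{th:error} is reached in both cases. For a regular waveform put $c=c_{t^*s^*}$, so that $\Delta=c\cdot h$. With all matrices taken at the true angle, define
\begin{equation}
\sigma_{\rm eff}^2=\sigma^2+b(h)^2=c\cdot\Sigma c+\frac{(c\cdot Bh)^2}{|Gh|^2}.
\label{eq:seff}
\end{equation}
The second term is the cost of the unknown orientation, and it is absent in case I.

\begin{theorem}\label{th:opt}
Fix the matrices $A_{+,\times}$, the space $\cH$, and $\alpha,\kappa,q,\epsilon$. There is a constant $C$ with the following property. For every angle and every $\epsilon$-regular waveform with $\Delta>0$ and $\rho\ge2$, the self-tuned analysis satisfies
\begin{eqnarray}
\Phi\Big(\frac{\Delta}{\sigma_{\rm eff}}-z(\alpha)\Big)-C\frac{\ln\rho}{\rho}
&\le\cE\le\Phi(d-z(\alpha))\nonumber\\
&\le\Phi\Big(\frac{\Delta}{\sigma_{\rm eff}}-z(\alpha)\Big)+C\frac{\ln\rho}{\rho}.
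\label{eq:main}
\end{eqnarray}
In particular, no method of level $\alpha$ is more efficient by more than $2C\ln\rho/\rho$.
\end{theorem}

\begin{proof}
The middle inequality is theorem~\ref{th:error}. For the other two we may assume that $\rho$ is large, by increasing $C$. Write $L=\sqrt{\ln\rho}$. Implied constants depend only on the quantities fixed in the theorem. The angle ranges over a compact set, so the singular values of $A$, and of $G$ in case II, are bounded above and away from zero. Thus $|h|$ and $a=\epsilon D(h)$ are both of the order of $\rho$.

We work on the event $|w|\le R(\rho)=O(L)$, whose complement has probability $O(1/\rho)$. On this event $\rho_-\le\rho\le\rho_+$ and $\rho_\pm=\rho+O(L)$. The values of $u$, $R$ and $\delta$ in use are $O(L)$, and $z(\alpha')=z(\alpha)+O(1/\rho)$. The true angle $\phi_0$ is admissible, because there $|r|\le|w|$ and $y=h+O(L)$, while $D(h)-P(h)\ge a$.

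{\it Admissible angles.} Let $\phi$ be admissible, and write $\eta=\phi_0-\phi\in(-\pi,\pi]$, modulo $2\pi$. Since $A(\phi_0)=A\cos\eta+A'\sin\eta$,
\begin{equation}
y=h\cos\eta+Bh\sin\eta+\Sigma A^Tw,\qquad r=Gh\sin\eta+\Pi w .
\label{eq:yr}
\end{equation}
In case II the bound $|r|=O(L)$ gives $\sin\eta=O(L/\rho)$. In case I, $\sin\eta=0$. Hence $y=\pm h+O(L)$. The lower sign would give $D(y)-P(y)\le-a+O(L)<-\delta$, which is not admissible. Therefore
\[
\eta=O(L/\rho),\qquad y=h+O(L).
\]
By (\ref{eq:nest}), $\cJ_a(h)\subset\cJ_\delta(y)$ and $\cJ_{-\delta}(y)\subset\cJ_{-a}(h)$ for both $U$ and $V$. In particular $t^*\in\cJ^U_\delta(y)$.

{\it Large differences.} For each of the finitely many forms $c_{ts}$, the function $b$ is bounded and $|K|\le|r|=O(L)$. The numerator of (\ref{eq:T}) is thus $c_{ts}\cdot h+O(L)$, and the denominator is bounded. The thresholds in (\ref{eq:rule}) are at most $z(0.9\alpha/(n+1))$. So there is a constant $C_1$ such that $T(c_{ts})$ exceeds its threshold whenever $c_{ts}\cdot h\ge C_1L$. We may also take $C_1\ge2\sigma_{\rm eff}$.

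Every $s\ne s^*$ in $\cJ^V_{-\delta}(y)$ has $c_{t^*s}\cdot h\ge\Delta+qa$, so it passes (\ref{eq:rule}) with $t=t^*$. If $\Delta\ge C_1L$, then $s^*$ passes as well. Both $\cE$ and $\Phi(\Delta/\sigma_{\rm eff}-z(\alpha))$ are then $1-O(1/\rho)$, and (\ref{eq:main}) holds. From now on let $\Delta<C_1L$.

{\it The decisive comparison.} For $t\ne t^*$ in $\cJ^U_{-\delta}(y)$, regularity gives
\[
c_{ts^*}\cdot y\le\Delta-a+O(L)<-2u\bar\sigma(c_{ts^*}).
\]
Hence $M_{s^*}=1$, and it suffices that $T(c)>z(\alpha')$ for $c=c_{t^*s^*}$. Since $c\cdot y=O(L)$, we have $v=h+O(L)$. By (\ref{eq:yr}), the numerator of $T(c)$ equals
\begin{equation}
\Delta\cos\eta+\sin\eta\Big[c\cdot Bh-(c\cdot Bv)\frac{Gv\cdot Gh}{|Gv|^2}\Big]+\nu\cdot w,
\label{eq:num}
\end{equation}
where
\[
\nu=A\Sigma c-b(v)\frac{Gv}{|Gv|}.
\]
In case I the terms containing $B$ or $G$ are omitted, here and below. Since $A^TG=0$, the denominator of $T(c)$ is $|\nu|$, which is bounded away from zero.

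We have $c\cdot Bv=c\cdot Bh+O(L)=O(\rho)$ and $Gv\cdot Gh/|Gv|^2=1+O(L/\rho)$. The bracket in (\ref{eq:num}) is therefore $O(L)$, and its contribution is $O(L^2/\rho)$. The vector $\nu$ is a smooth function of $\phi$ and $v/|v|$. So $\nu=\nu_0+O(L/\rho)$, where $\nu_0$ is its nonrandom value at $\phi=\phi_0$ and $v=h$, and $|\nu_0|=\sigma_{\rm eff}$. Uniformly over the admissible angles,
\[
T(c)=\frac{\Delta}{\sigma_{\rm eff}}+\frac{\nu_0\cdot w}{|\nu_0|}+O(L^2/\rho).
\]
The second term is a single standard normal variable, common to all angles. Since $\Phi$ is Lipschitz, the first inequality of (\ref{eq:main}) follows.

{\it A nearby signal with zero gap.} Take all matrices at $\phi_0$, and set
\[
\theta=\frac{\Delta}{\sigma_{\rm eff}^2},\qquad
\eta'=\frac{\theta\,b(h)}{|Gh|},\qquad
h'=h-\theta\Sigma c-\eta'Bh,
\]
with $\eta'=0$ in case I. Then $h'\in\cH$, $h'=h+O(L)$, $\eta'=O(L/\rho)$, and
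\[
c\cdot h'=\Delta-\theta\sigma^2-\theta\,b(h)^2=0 .
\]
By regularity and (\ref{eq:nest}), $D(h')>P(h')$, and the two peaks of $h'$ are still at $t^*$ and $s^*$. Hence $U(h')=qV(h')$. Moreover,
\begin{eqnarray*}
A(\phi_0+\eta')h'-Ah&=A(h'-h)+\eta'A'h+O(L^2/\rho)\\
&=-\theta\nu_0+O(L^2/\rho).
\end{eqnarray*}
This gives $d\le\Delta/\sigma_{\rm eff}+O(L^2/\rho)$, and the last inequality of (\ref{eq:main}) follows.
\end{proof}

The estimate (\ref{eq:main}) is uniform in the gap, so it covers peaks that differ only at the level of the noise. The waveform $h'$ has the same peak positions as $h$, so even a method that is told these positions obeys the final upper bound. For a fixed regular shape with $\Delta>0$, the efficiency tends to one as $\rho$ grows. If the detector spectra differ only by constant factors, $B$ is a multiple of the identity and $b(h)=O(\Delta/\rho)$. The unknown orientation then costs nothing to leading order.

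At high SNR, an efficiency of 90\% at $\alpha=0.05$ is thus attained at $\Delta\simeq2.93\,\sigma_{\rm eff}$, and no smaller gap suffices. Suppose that $\cH=\mathbb{R}^n$ and that the reconstructed strain has white noise with standard deviation $\sigma_w$. The condition is then $\Delta\simeq4.14\,\sigma_w$. The usual way to obtain a guaranteed error probability is a simultaneous band $\pm z(\alpha/2n)\sigma_w$ around the reconstruction. This requires $\Delta\simeq[2z(\alpha/2n)+\sqrt2\,z(0.1)]\sigma_w$, or $7.9\,\sigma_w$ for $n=20$. Our analysis resolves a gap that is smaller by a factor of $1.9$.

In the same white noise, the efficiencies of \cite{hayama} can be put in context. If $N>P>0$, raising the highest sample to $N$ produces a tie and leaves $N$ unchanged. Hence
\[
d\le\frac{N-P}{\sigma_w}\le\rho\,\frac{N-P}{\sqrt{D^2+N^2}} .
\]
For the heights tabulated for MCS, $D=2.87\times10^{-20}$ and $N=0.79\times10^{-20}$ \cite{kotake}, any method with 90\% efficiency and level $0.05$ needs a network SNR of at least $11/(1-P/N)$. A higher efficiency at lower SNR is possible only by giving up the error guarantee or restricting the waveforms.

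An efficiency that falls with the SNR is what one expects from a biased reconstruction. For example, $h\propto(2,2,-10,-10,2,2,-3,1,1)$ has $N/P=3/2$, but averaging adjacent samples gives $N/P=1/2$. The sign read from the smoothed data is then wrong with a probability that tends to one. This is a possible explanation of the behaviour of SCS in \cite{hayama}, although we have not tested it on that waveform.

We finally turn to seismic noise. The gap $N-P=-(h_{t^*}+h_{s^*})$ is sensitive to a constant offset, so a high-pass filter biases it. Without a filter, the noise in the sum of two samples has variance
\begin{equation}
\int_0^{1/2\tau}4\cos^2[\pi f\tau(t-s)]\,S(f)\,\rmd f
\ \ge\ 2\int_0^{1/4n\tau}S(f)\,\rmd f ,
\label{eq:raw}
\end{equation}
where $S$ is the one-sided spectrum of a detector and $\tau$ is the sampling interval. The seismic wall makes this very large.

Causality removes the difficulty. Suppose that the noise is stationary, that $S$ and $\ln S$ are integrable, and that the strain vanishes before the window. The earlier data are then pure noise. From each sample in the window we subtract the conditional mean of its noise given the whole past. This leaves the signal unchanged, including its low-frequency part. The residual noise $e_1,\dots,e_n$ is Gaussian and independent of the past, and whitening it gives the model (\ref{eq:model}). Linear prediction has also been used to suppress low-frequency noise in searches for supernova memory \cite{richardson}.

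For any reference level $S_0>0$, define
\[
\sigma_0^2=\frac{S_0}{2\tau},\qquad
\Lambda=\int_0^{1/2\tau}\max\Big\{0,\ln\frac{S(f)}{S_0}\Big\}\,\rmd f,\qquad
\lambda=2\Lambda\tau .
\]
Define $\beta_k$ by $\exp[\lambda\zeta/(1-\zeta)]=\sum_{k\ge0}\beta_k\zeta^k$, with $\beta_k=0$ for $k<0$. In terms of modified Bessel functions, let
\[
Y=I_0(X)^2-I_1(X)^2-1,\qquad X=2\sqrt{\lambda n}.
\]

\begin{theorem}\label{th:seismic}
For distinct $t,s\in\{1,\dots,n\}$,
\begin{equation}
{\rm Var}(e_t+e_s)\le\sigma_0^2\rme^{\lambda}\sum_{i=1}^n(\beta_{t-i}+\beta_{s-i})^2
\le2\sigma_0^2\rme^{\lambda}\big(1+\sqrt{2\lambda Y}\big)^2 .
\label{eq:seismic}
\end{equation}
The first bound is the supremum over all spectra with the given $S_0$ and $\Lambda$. If $S\ge S_0$ everywhere, then also ${\rm Var}(e_t+e_s)\ge\sigma_0^2\rme^\lambda$.
\end{theorem}

\begin{proof}
The variance is the infimum, over linear predictors, of an integral of $S$ against a nonnegative weight. It is therefore nondecreasing in $S$. Replacing $S$ by $\max(S,S_0)$, we may assume that $S\ge S_0$. Put
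\[
\ell_k=2\tau\int_0^{1/2\tau}\ln[S(f)/S_0]\cos(2\pi kf\tau)\,\rmd f .
\]
The logarithm is nonnegative, so $|\ell_k|\le\ell_0=\lambda$.

By the Szeg\H{o}--Kolmogorov factorization \cite{pourahmadi}, the noise at sample $t$ is $\sum_{k\ge0}\psi_k\xi_{t-k}$, where the $\xi_i$ are its independent standard normal innovations and
\[
\sum_{k\ge0}\psi_k\zeta^k=\sigma_0\exp\Big(\frac{\lambda}{2}+\sum_{k\ge1}\ell_k\zeta^k\Big).
\]
With $\psi_k=0$ for $k<0$, it follows that $e_t+e_s=\sum_{i=1}^n(\psi_{t-i}+\psi_{s-i})\xi_i$. The term $i=\max(t,s)$ has the coefficient $\psi_0=\sigma_0\rme^{\lambda/2}$, which gives the lower bound.

Each $\psi_k/\psi_0$ is a polynomial in $\ell_1,\dots,\ell_k$ with nonnegative coefficients, and it equals $\beta_k$ when all $\ell_j=\lambda$. Hence $|\psi_k|\le\psi_0\beta_k$, which gives the first upper bound. (This majorant is classical in the theory of functions of bounded characteristic.) To see that it is sharp, let $S=S_0\exp(\Lambda/f_0)$ for $f<f_0$ and $S=S_0$ otherwise. As $f_0\to0$, every $\ell_k$ tends to $\lambda$, and so $\psi_k\to\psi_0\beta_k$.

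For the second upper bound, note that $\beta_0=1$ and, for $k\ge1$,
\[
\beta_k=\sum_{j=1}^k{k-1\choose j-1}\frac{\lambda^j}{j!}\le g(k-1),
\]
where
\[
g(p)=\sum_{j\ge1}\frac{\lambda^jp^{j-1}}{(j-1)!\,j!}=\sqrt{\lambda/p}\;I_1(2\sqrt{\lambda p}).
\]
The function $g$ is nondecreasing, and the derivative of $I_0(\omega)^2-I_1(\omega)^2$ is $2I_1(\omega)^2/\omega$. Therefore
\[
\sum_{k=1}^n\beta_k^2\le\int_0^ng(p)^2\,\rmd p
=2\lambda\int_0^X\frac{I_1(\omega)^2}{\omega}\,\rmd\omega=\lambda Y .
\]
The vector with entries $\beta_{t-i}+\beta_{s-i}$ is the sum of two orthogonal unit vectors and two vectors of norm at most $\sqrt{\lambda Y}$. Its norm is at most $\sqrt2+2\sqrt{\lambda Y}$, which gives (\ref{eq:seismic}).
\end{proof}

The right side of (\ref{eq:raw}) is unbounded at fixed $\Lambda>0$, whereas (\ref{eq:seismic}) depends on the wall only through $\Lambda$. As an illustration, suppose that $S\le S_0[1+(20\,{\rm Hz}/f)^8]$. Then $\Lambda\le20\pi/\sin(\pi/8)\,{\rm Hz}\simeq164$~Hz. For $n=20$ samples at 2048~Hz we have $\lambda<0.161$ and $Y<17$. The standard deviation of the gap is then less than $3.7$ times its value $\sqrt2\,\sigma_0$ in white noise.

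For a network, let $V_i$ be the bound (\ref{eq:seismic}) for detector $i$, and let $F_i$ be its response to the true polarization. The weighted mean of the single-detector estimates of the gap is unbiased. The Gauss--Markov theorem therefore bounds the first term of (\ref{eq:seff}) by $(\sum_iF_i^2/V_i)^{-1}$.

\section{Conclusion}

The second peak of the bounce signal is a probe of the differential rotation of a supernova core. We have constructed a coherent network analysis that determines its sign, and tests its height relative to the first peak, with a guaranteed error probability. The guarantee holds for every waveform, orientation and SNR in coloured Gaussian noise. For regular waveforms the efficiency is $\Phi(\Delta/\sigma_{\rm eff}-z(\alpha))+O(\ln\rho/\rho)$, and no method with the same guarantee can improve on the leading term. This replaces the Monte Carlo estimates for three waveforms in \cite{hayama} by a general formula that is attained and optimal.

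The results have several limits. We assumed a known sky position and Gaussian noise of known covariance. The optimality is asymptotic, and its constant depends on the network and on $\epsilon$. A method restricted to a narrower template family can be more sensitive when that family is correct. The step from the measured peaks to a rotation law still rests on collapse simulations \cite{kotake,abdikamalov}.

The low-frequency component of the waveform does not prevent the measurement if the signal starts within the window, and theorem~\ref{th:seismic} gives its worst-case cost. A real signal has a weak precursor, and it may have a small non-axisymmetric part. Suppose that such effects, or calibration errors, add a vector of norm $\rho_u$ to the whitened data (\ref{eq:model}). The Neyman--Pearson inequality used in theorem~\ref{th:error} then shows that the error probability is at most $\Phi(\rho_u-z(\alpha))$. Estimating $\rho_u$ from simulated waveforms is the natural next step towards an application to real data.

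\section*{References}
\begin{thebibliography}{99}
\bibitem{tammann} Tammann G A, L\"offler W and Schr\"oder A 1994 {\it Astrophys. J. Suppl.} {\bf 92} 487
\bibitem{kotake} Kotake K, Yamada S and Sato K 2003 {\it Phys. Rev.} D {\bf 68} 044023
\bibitem{dimmelmeier} Dimmelmeier H, Ott C D, Marek A and Janka H-T 2008 {\it Phys. Rev.} D {\bf 78} 064056
\bibitem{hayama} Hayama K, Desai S, Kotake K, Mohanty S D, Rakhmanov M, Summerscales T and Yoshida S 2008 arXiv:0807.4514
\bibitem{rakhmanov} Rakhmanov M 2006 {\it Class. Quantum Grav.} {\bf 23} S673
\bibitem{abdikamalov} Abdikamalov E, Gossan S, DeMaio A M and Ott C D 2014 {\it Phys. Rev.} D {\bf 90} 044001
\bibitem{rover} R\"over C et al.\ 2009 {\it Phys. Rev.} D {\bf 80} 102004
\bibitem{pastor} Pastor-Marcos C et al.\ 2023 arXiv:2308.03456
\bibitem{villegas} Villegas L O, Moreno C, Pajkos M A, Zanolin M and Antelis J M 2023 arXiv:2304.01267
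\bibitem{avila} Avila E, Zanolin M, Antelis J M and Moreno C 2026 arXiv:2605.04852
\bibitem{akhmetali} Akhmetali A, Abylkairov Y S, Nunes S, Font J A, Zanolin M and Abdikamalov E 2026 arXiv:2608.01634
\bibitem{summerscales} Summerscales T Z, Burrows A, Finn L S and Ott C D 2008 {\it Astrophys. J.} {\bf 678} 1142
\bibitem{klimenko} Klimenko S, Yakushin I, Mercer A and Mitselmakher G 2008 {\it Class. Quantum Grav.} {\bf 25} 114029
\bibitem{cornish} Cornish N J and Littenberg T B 2015 {\it Class. Quantum Grav.} {\bf 32} 135012
\bibitem{berger} Berger R L 1982 {\it Technometrics} {\bf 24} 295
\bibitem{bergerboos} Berger R L and Boos D D 1994 {\it J. Am. Stat. Assoc.} {\bf 89} 1012
\bibitem{chaudhuri} Chaudhuri S and Zivot E 2011 {\it J. Econometrics} {\bf 164} 239
\bibitem{kleibergen} Kleibergen F 2002 {\it Econometrica} {\bf 70} 1781
\bibitem{moreira} Moreira M J 2003 {\it Econometrica} {\bf 71} 1027
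\bibitem{romano} Romano J P, Shaikh A M and Wolf M 2014 {\it Econometrica} {\bf 82} 1979
\bibitem{zrnic} Zrnic T and Fithian W 2022 arXiv:2212.09009
\bibitem{gursel} G\"ursel Y and Tinto M 1989 {\it Phys. Rev.} D {\bf 40} 3884
\bibitem{lehmann} Lehmann E L and Romano J P 2005 {\it Testing Statistical Hypotheses} 3rd edn (New York: Springer)
\bibitem{richardson} Richardson C J, Mezzacappa A, Andresen H and Zanolin M 2026 arXiv:2606.14670
\bibitem{pourahmadi} Pourahmadi M 2001 {\it Foundations of Time Series Analysis and Prediction Theory} (New York: Wiley)
\end{thebibliography}

\end{document}
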